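\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\eps{\varepsilon}
\newcommand\RA[1]{\underset{#1}{\Longrightarrow}}
\newcommand\LA[1]{\underset{#1}{\Longleftarrow}}
\newcommand\EQ[1]{\overset{*}{\underset{#1}{\Longleftrightarrow}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Padded words and pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diekert, Duncan and Miasnikov showed that the natural rewriting system for
the universal group of a pregroup is geodesically perfect. In this paper we
give a shorter proof, which makes no use of confluence. We show directly that
every word equivalent to a reduced word $u$ can be obtained by padding $u$
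with copies of the identity letter and then applying length preserving rules.
Stallings' normal form theorem follows, and so does the fact that length
preserving rules connect any two equivalent words of equal length, geodesic
or not.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a free product with amalgamation a shortest expression for an element is
found by multiplying together neighbouring letters for as long as this is
possible. The result is not unique, but any two results differ only by moving
elements of the amalgamated subgroup from one letter to the next. Rewriting
systems which behave in this way go back to Nivat and Benois \cite{NB}, and
are called \emph{geodesically perfect} by Diekert, Duncan and Miasnikov
\cite{DDM}.

Stallings \cite{St} introduced pregroups as a general setting for such normal
forms; related ideas are found in the earlier work of van der Waerden
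\cite{vdW} and Baer \cite{Baer}. He proved his normal form theorem by letting
the pregroup act on classes of reduced words. The central result of
\cite{DDM}, Theorem~8.4 of that paper, says that every pregroup $P$ gives a
geodesically perfect system $S(P)$ for its universal group. It implies
Stallings' theorem, and is used in \cite{DDM} to characterise both pregroups
and virtually free groups in terms of rewriting.

The proof in \cite{DDM} is the simplest that we know of in the literature. It
is followed by Diekert and Wei{\ss} \cite[Section~4]{DW}; see also
\cite[Section~3]{DDM2}. It has three stages. First, the overlaps of rules are
examined to show that $S(P)$ is strongly confluent. Next, the general theory
of rewriting is invoked to pass from strong confluence to the Church-Rosser
property. Finally a second case analysis, on words of four letters, shows
that length preserving rules take reduced words to reduced words. Both case
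analyses depend on Stallings' axiom (P5).

Here we write down the equivalence class of a reduced word $u$ instead. If
$\eps$ is the identity of $P$, regarded as a letter, then the class consists
of the words obtained from
\[
u,\quad u\eps,\quad u\eps^2,\quad\ldots
\]
by length preserving rules. The theorem can be read off from this
description. To verify it we need only check that the set described is closed
under undoing a reduction and under performing one. The former is almost
immediate. For the latter we view the length preserving rules as movements of
brackets, after which one application of associativity and one of (P5)
suffice. The second and third stages of the earlier proof disappear, as does
the comparison of two length reducing rules in the first.

The one local calculation which remains, Lemma~\ref{lem:move}, is a
reworking of the overlaps between length reducing and length preserving rules
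treated in \cite{DDM}. Commutation properties of this kind are familiar from
rewriting modulo an equivalence relation \cite{Huet}. Padding with a neutral
letter is also a known device, used for instance by Dehornoy and Guiraud
\cite{DG} for normal forms in monoids, and the study of partial
multiplications through bracketings goes back to Baer and Tamari (see
\cite{HLS}). Our contribution is the use of padded words as an invariant, in
place of the rest of the argument.

Section~\ref{sec:rewrite} fixes terminology. The theorem is proved, from the
axioms alone, in Section~\ref{sec:main}. In Section~\ref{sec:cons} we draw
some consequences and in Section~\ref{sec:char} we recover the
characterisation of pregroups given in \cite{DDM}.

\section{Rewriting systems}\label{sec:rewrite}

Let $\Gamma$ be an alphabet, finite or infinite. We write $1$ for the empty
word and $|w|$ for the length of $w\in\Gamma^*$. A \emph{rewriting system} is
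a set $S$ of rules $\ell\longrightarrow r$, with $\ell,r\in\Gamma^*$. For each
rule and all $p,q\in\Gamma^*$ we write $p\ell q\RA{S}prq$. The congruence
generated by $S$ is denoted $\EQ{S}$, words related by it are called
\emph{equivalent}, and the quotient monoid is $\Gamma^*/S$. A word is
\emph{geodesic} if no equivalent word is shorter.

We call $S$ a \emph{Thue system} if $S=R\cup T$, where the rules of $R$ reduce
length and $T$ is a symmetric set of rules which preserve length. In this
case we abbreviate the congruence $\EQ{T}$ to $\approx$, call a step $\RA{R}$
a \emph{reduction}, and call a word \emph{reduced} if it admits no reduction.
Every geodesic word is reduced.

\begin{definition}[\cite{DDM}]
A Thue system is \emph{geodesic} if every reduced word is geodesic. It is
\emph{geodesically perfect} if, in addition, $u\approx v$ whenever $u$ and $v$
are equivalent geodesics.
\end{definition}

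\section{Pregroups and universal groups}\label{sec:pregroup}

Let $P$ be a set with an element $\eps$, an involution $a\mapsto a^{-1}$ and a
partial multiplication. Following \cite{DDM} we write $[ab]$ for the product
of $a$ and $b$, when it is defined. Thus $[ab]$ is a single letter, whereas
$ab\in P^*$ has length two. We call $P$ a \emph{pregroup} if the following
hold for all $a,b,c,d\in P$.
\begin{enumerate}[(P1)]
\item $[a\eps]$ and $[\eps a]$ are defined and equal to $a$.
\item $[aa^{-1}]$ and $[a^{-1}a]$ are defined and equal to $\eps$.
\item If $[ab]$ is defined then $[b^{-1}a^{-1}]$ is defined and equal to
$[ab]^{-1}$.
\item Let $[ab]$ and $[bc]$ be defined. If one of $[[ab]c]$ and $[a[bc]]$ is
defined then both are, and they have the same value, denoted $[abc]$.
\item If $[ab]$, $[bc]$ and $[cd]$ are defined then so is at least one of
$[abc]$ and $[bcd]$.
\end{enumerate}
Applying (P4) to the triples $a,b,b^{-1}$ and $a^{-1},a,b$ we obtain
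\begin{equation}\label{eq:cancel}
[[ab]b^{-1}]=a\quad\text{and}\quad[a^{-1}[ab]]=b,
\qquad\text{whenever $[ab]$ is defined.}
\end{equation}
The \emph{universal group} $U(P)$ is the quotient of $P^*$ by the relations
$\eps=1$ and $ab=[ab]$, for all defined products.

\subsection{The rewriting system of a pregroup}\label{sec:main}

The system $S=S(P)=R\cup T$ of \cite{DDM} has alphabet $P$ and the following
rules, each present whenever the products occurring in it are defined.
\[
\begin{array}{ll}
R:&\eps\longrightarrow 1,\qquad ab\longrightarrow[ab];\\[2pt]
T:&xy\longleftrightarrow[xc][c^{-1}y].
\end{array}
\]
We shall use $T$ in a form free of inverses. Put $x'=[xc]$ and
$y'=[c^{-1}y]$, so that $x=[x'c^{-1}]$ and $y=[cy']$, by \eqref{eq:cancel}.
The rule $xy\longrightarrow x'y'$ may then be read either as
$x[cy']\longrightarrow[xc]y'$ or as $[x'c^{-1}]y\longrightarrow x'[c^{-1}y]$.
Hence every rule of $T$ moves a pair of brackets,
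\begin{equation}\label{eq:bracket}
a[bc]\longleftrightarrow[ab]c,
\end{equation}
and \emph{we may choose whether to regard them as moving left or right}.
Conversely, \eqref{eq:bracket} belongs to $T$ whenever $[ab]$ and $[bc]$ are
defined, since $c=[b^{-1}[bc]]$.

Parts 1) and 2) of the following theorem are \cite[Theorem~8.4]{DDM}.

\begin{theorem}\label{thm:main}
For every pregroup $P$ the system $S=S(P)$ has the following properties.
\begin{enumerate}[1)]
\item $P^*/S\simeq U(P)$.
\item $S$ is a geodesically perfect Thue system.
\item If $u$ is reduced and $w$ is equivalent to $u$ then $w\approx u\eps^k$,
for some $k\geq0$.
\end{enumerate}
\end{theorem}

We need one lemma for undoing a reduction and one for performing it.

\begin{lemma}\label{lem:pad}
If $w\RA{R}v$ then $w\approx v\eps$.
\end{lemma}

\begin{proof}
If $[ab]$ is defined then $ab=a[b\eps]\approx[ab]\eps$, by
\eqref{eq:bracket}. So $\ell\approx r\eps$ for every rule
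$\ell\longrightarrow r$ of $R$. In particular $\eps b\approx b\eps$, which
allows us to move $\eps$ to the end of the word.
\end{proof}

\begin{lemma}\label{lem:move}
If $w\RA{R}v$ and $w\approx w'$ then $w'\RA{R}v'$, for some $v'\approx v$.
\end{lemma}

\begin{proof}
By induction we may assume that $w\RA{T}w'$. Then $|w|\geq2$, so deleting an
$\eps$ from $w$ is the same as multiplying it by a neighbour. We may therefore
suppose that both steps act on factors of $w$ of length two. If these factors
are disjoint the steps commute. If they coincide then a factor $a[bc]$ of $w$
becomes $[ab]c$ in $w'$, and by (P4) both reduce to $[abc]$.

Otherwise the factors have one letter in common, and we omit all but the
three letters involved. Using \eqref{eq:bracket}, write the step from $w$ to
$w'$ as
\[
ab[cd]\RA{T}a[bc]d\qquad\text{or}\qquad[ab]cd\RA{T}a[bc]d,
\]
according as the reduction multiplies the first two letters of $w$ or the
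last two. Either way $v=[ab][cd]$ and $w'=a[bc]d$. By (P5), $w'$ reduces to
$[[ab]c]d$ or to $a[b[cd]]$, and moving a pair of brackets turns this word
into $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rules of $R$ are the defining relations of $U(P)$, and those of $T$ follow
from them because $a[bc]\LA{R}abc\RA{R}[ab]c$. This gives 1).

For 3), let $W$ be the set of words $w$ such that $w\approx u\eps^k$ for some
$k\geq0$. It contains $u$ and is closed under $\approx$. So it suffices to
show, given $w\RA{R}v$, that $v\in W$ if and only if $w\in W$.
\begin{itemize}
\item If $v\approx u\eps^k$ then $w\approx v\eps\approx u\eps^{k+1}$, by
Lemma~\ref{lem:pad}.
\item If $w\approx u\eps^k$ then $u\eps^k\RA{R}v'\approx v$, by
Lemma~\ref{lem:move}. As $u$ is reduced, a reduction of $u\eps^k$ can only
remove one of the final letters $\eps$. Hence $k\geq1$ and
$v\approx v'=u\eps^{k-1}$.
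\end{itemize}

Finally, $S$ is a Thue system by construction. In 3) we have $|w|=|u|+k$, so
every reduced word $u$ is geodesic. If $w$ is geodesic too then $k=0$ and
$w\approx u$. This proves 2).
\end{proof}

\subsection{Normal forms and confluence}\label{sec:cons}

\begin{corollary}\label{cor:equal}
Two words of $P^*$ of the same length represent the same element of $U(P)$ if
and only if they are related by $\approx$.
\end{corollary}

\begin{proof}
If the words are equivalent, reduce one of them to a reduced word $u$. By
Theorem~\ref{thm:main} both are related by $\approx$ to $u\eps^k$, where $k$
is determined by their common length. The converse is clear.
\end{proof}

\begin{corollary}[Stallings \cite{St}]
Reduced words representing the same element of $U(P)$ have the same length and
are related by $\approx$. The map $P\to U(P)$ is injective.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main}, part 2). For the second, the
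empty word and the letters other than $\eps$ are reduced, and are too short
for any rule of $T$ to apply.
\end{proof}

\begin{remark}\label{rem:prime}
A variant $S'(P)$, over the alphabet $P\setminus\{\eps\}$, is also considered
in \cite{DDM}. Its length reducing part $R'$ consists of the rules
$ab\longrightarrow[ab]$, with a right hand side $\eps$ read as $1$, and its
length preserving part of those rules of $T$ in which the letter $\eps$ does
not appear. It defines $U(P)$ and has the same reduced words as $S(P)$. A
chain of $T$-steps between geodesics consists of geodesics, so avoids $\eps$.
Hence $S'(P)$ is geodesically perfect as well.
\end{remark}

\begin{remark}
Strong confluence of $S(P)$ means that the results of any two steps from a
word $w$ can be joined using at most one step on each side. We have not needed
this, but it is easily recovered. Two $T$-steps may both be undone. For a
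$T$-step and a reduction, the proof of Lemma~\ref{lem:move} passes from $v$ to
$v'$ in at most one step. Two reductions with different results may be taken
to be multiplications; these either commute or produce the two sides of
\eqref{eq:bracket}.
\end{remark}

\subsection{Pregroups from geodesic systems}\label{sec:char}

Let $\Gamma$ be an alphabet with an involution $x\mapsto x^{-1}$. A
\emph{triangular group system} over $\Gamma$ is one which contains the rules
$xx^{-1}\longrightarrow1$, for $x\in\Gamma$, and in which every rule
$\ell\longrightarrow r$ has $|\ell|=2$ and $|r|\leq1$. Given such a system $S$,
let $P_S$ be the image of $\Gamma\cup\{1\}$ in the group $G=\Gamma^*/S$, and
declare a product of two elements of $P_S$ to be defined when it lies in
$P_S$. For geodesic $S$ this is the partial multiplication used in
\cite{DDM}, because a word of length two then represents an element of $P_S$
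exactly when it is the left hand side of a rule.

For completeness we include the following result. Its second half does not
depend on Theorem~\ref{thm:main}, and our proof of that half is essentially
the original one.

\begin{theorem}[{\cite[Theorem~8.10]{DDM}}]
If $P$ is a pregroup then $R'$ is a geodesic triangular group system defining
$U(P)$. If $S$ is any geodesic triangular group system then $P_S$ is a
pregroup and $U(P_S)\simeq\Gamma^*/S$.
\end{theorem}

\begin{proof}
The rules of $R'$ are the defining relations of $U(P)$ with $\eps$ eliminated,
so the first statement follows from Remark~\ref{rem:prime}.

For the second, $P_S$ inherits (P1)--(P4) from $G$. Let $[ab]$, $[bc]$ and
$[cd]$ be defined. If one of $a$, $[bc]$, $d$ is trivial then (P5) is clear.
Otherwise represent these three elements by letters $x,y,z$. The word $xyz$
represents the product of $[ab]$ and $[cd]$, so is not geodesic. Hence $xy$ or
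$yz$ is the left hand side of a rule, which gives (P5). The inclusion
$P_S\subseteq G$ and the map $\Gamma\to P_S$ respect the defining relations,
so they induce homomorphisms $U(P_S)\to G$ and $G\to U(P_S)$. These are
mutually inverse, as they are so on generators.
\end{proof}

\end{document}
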